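\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\bbG}{\mathbb G}
\newcommand{\bbN}{\mathbb N}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bP}{\mathbf P}
\newcommand{\calA}{\mathcal A}
\newcommand{\calB}{\mathcal B}
\newcommand{\calC}{\mathcal C}
\newcommand{\calE}{\mathcal E}
\newcommand{\calF}{\mathcal F}
\newcommand{\calH}{\mathcal H}
\newcommand{\calN}{\mathcal N}
\newcommand{\calV}{\mathcal V}
\newcommand{\op}{\text{ open}}
\newcommand{\cl}{\text{ closed}}

\title{A short proof of the quadrichotomy for crossing probabilities in the planar random-cluster model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
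\maketitle

\begin{abstract}
Duminil-Copin and Tassion showed that crossing probabilities of the random-cluster model on a symmetric planar graph follow one of four behaviors: subcritical, supercritical, critical continuous or critical discontinuous. We give a simpler proof of this theorem, in the same generality, starting from the textbook properties of the model. The renormalization of crossing probabilities is replaced by a decoupling inequality that holds at and away from criticality: closing a slab of length $L$ divides the probability that a parallel slab at distance $d$ is open by at most $e^{CL/d}$. The four behaviors are then determined by which of two exponential rates vanish.
\end{abstract}

\section{Introduction}

\subsection{Framework and motivation}

Let $\bbG$ be an infinite connected graph with a locally finite drawing in the plane. We assume that the drawing is preserved by the translations of $\bbZ^2$, by the rotation of angle $\pi/2$ and by the reflections in the coordinate axes.

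For a finite subgraph $G$, let $\partial G$ be the set of its vertices that are incident to an edge not in $G$. A \emph{boundary condition} is a partition $\xi$ of $\partial G$, and vertices in the same class are said to be \emph{wired}. We write $\xi=0$ for the partition into singletons and $\xi=1$ for the partition with one class. A configuration $\omega$ declares each edge open or closed. The random-cluster measure with parameters $p\in[0,1]$ and $q\ge1$ is
\[
\phi_G^\xi[\omega]\ \propto\ p^{\#\text{open edges}}\,(1-p)^{\#\text{closed edges}}\,q^{k_\xi(\omega)},
\]
where $k_\xi(\omega)$ counts the open clusters once wired vertices have been identified. The limits of $\phi^0_G$ and $\phi^1_G$ as $G\uparrow\bbG$ are denoted by $\phi^0$ and $\phi^1$. We refer to \cite{Gri06} for background.

Most of what is known about the critical planar model rests on crossing estimates that are uniform in $\xi$. Such estimates fail when the phase transition is discontinuous. Duminil-Copin, Sidoravicius and Tassion \cite{DST17} proved that, at the self-dual point of the square lattice, they either hold or fail exponentially badly. Duminil-Copin and Tassion \cite{DT19} then removed the need for self-duality. The purpose of this article is to give a simpler proof of their result.

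\subsection{The quadrichotomy}

For a rectangle $R$, let $\calH_R$ (resp.\ $\calV_R$) be the event that the open edges contain a curve in $R$ from its left side to its right side (resp.\ from its bottom to its top). Set $\Lambda_n:=[-n,n]^2$. In the symbol $\phi^\xi_{\Lambda_{2n}}$, the box stands for the graph formed by the edges with an endpoint in it.

\begin{theorem}[{\cite[Theorem 2]{DT19}}]\label{thm:main}
Let $p\in[0,1]$ and $q\ge1$. There is $c>0$ for which one of the following statements holds for all $n\ge1$.
\begin{description}
\item[(SubCrit)] $\phi^1_{\Lambda_{2n}}[\calH_{\Lambda_n}]\le e^{-cn}$.
\item[(SupCrit)] $\phi^0_{\Lambda_{2n}}[\calH_{\Lambda_n}]\ge 1-e^{-cn}$.
\item[(ContCrit)] $c\le\phi^\xi_{\Lambda_{2n}}[\calH_{\Lambda_n}]\le1-c$ for all $\xi$.
\item[(DiscontCrit)] $\phi^0_{\Lambda_{2n}}[\calH_{\Lambda_n}]\le e^{-cn}$ and $\phi^1_{\Lambda_{2n}}[\calH_{\Lambda_n}]\ge1-e^{-cn}$.
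\end{description}
\end{theorem}

The cases $p=0$ and $p=1$ are trivial, and we assume $0<p<1$ from now on. The proof is organized around the two rates
\[
\tau:=\liminf_{n\to\infty}-\tfrac1n\log\phi^0[\calH_{\Lambda_n}]
\qquad\text{and}\qquad
\tau^*:=\liminf_{n\to\infty}-\tfrac1n\log\phi^1[\calH_{\Lambda_n}^c],
\]
which are exchanged by duality. We will show that they select the behavior as follows.
\begin{center}
\begin{tabular}{|c|c|c|}
\hline
 & $\tau^*=0$ & $\tau^*>0$\\ \hline
$\tau=0$ & \textbf{(ContCrit)} & \textbf{(SupCrit)}\\ \hline
$\tau>0$ & \textbf{(SubCrit)} & \textbf{(DiscontCrit)}\\ \hline
\end{tabular}
\end{center}
Three of these entries take a few lines. The real task is to turn the subexponential bounds $\tau=\tau^*=0$ into bounds by constants.

\subsection{A decoupling inequality}

To cross a strip with free boundary conditions, it is enough to produce an open crossing between two dual ones. These events are negatively correlated, and our main tool bounds the resulting loss. An event is \emph{monotone} if it is increasing or decreasing.

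\begin{theorem}[Decoupling]\label{thm:dec}
There is $C=C(q)$ such that the following holds for all integers $h\ge1$ and $d\ge200$, and all large enough $L$. If $\calE$ is a monotone event depending on $[0,L]\times[-h,0]$ and $\calF$ is any event depending on $[0,L]\times[d,d+h]$, then
\[
\phi^0[\calE\cap\calF]\ge e^{-CL/d}\,\phi^0[\calE]\,\phi^0[\calF].
\]
\end{theorem}

Here is why this statement shortens the argument. In a strip that is wired at the bottom and free at the top, Russo--Seymour--Welsh (RSW) theory produces a long open crossing or a long dual crossing at a reasonable cost. Without self-duality, one does not know which. In \cite{DT19}, this is handled with two sequences of strip densities. The sequences are compared by stacking many strips, the boundary conditions are pushed step by step, a second stacking yields a renormalization inequality, and this inequality is bootstrapped twice.

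We follow instead a single quantity, namely the correlation between a fully open slab and a fully closed one. A dual crossing between the slabs lets us move the closed slab towards the open one. An open crossing lets us move the open slab towards the closed one. By translation invariance, \emph{the two outcomes give the same inequality}, and summing a geometric series proves Theorem~\ref{thm:dec}. No stacking and no bootstrap are needed.

\subsection{Relation to earlier work}

The proofs of such alternatives that we know of use variants of the renormalization inequality of \cite{DST17}. Besides \cite{DT19}, see the lecture notes \cite{Man25} for the square lattice, and \cite{Lam22,GL23} for height functions and loop models. To our knowledge, Theorem~\ref{thm:dec} and its use here are new.

Several other ingredients are borrowed, although all are proved below. Symmetric domains were brought to the random-cluster model in \cite{BD12}. The idea of letting a third crossing play the role of self-duality comes from \cite[Section~3]{DT19}, as do the two symmetric shapes in Section~\ref{sec:rsw}. Our change there is to replace an analysis of five types of crossing events by a deterministic choice among three corridors. The alternative \eqref{eq:either} is a version of the first step of the pushing lemma of \cite[Section~5.2]{DT19}. Coarse graining with wired boundary conditions, and the idea of bringing them in from large scales, appear in \cite[Section~4]{DT19}. The chain of reflections in Lemma~\ref{lem:free} and the final passage from strips to boxes follow \cite[Section~5.4]{DT19}. We use neither the general RSW theorem of \cite{KT23} nor the sharpness of the phase transition.

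\paragraph{Organization} Section~\ref{sec:prelim} collects conventions and classical facts. Section~\ref{sec:rsw} contains the RSW estimate and Section~\ref{sec:dec} the proof of Theorem~\ref{thm:dec}. Section~\ref{sec:tau} constructs long crossings when $\tau=0$. Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Rectangles and the dual graph}\label{sec:geom}

Draw the dual graph $\bbG^*$ with the same symmetries as $\bbG$. We allow loops and multiple edges, so that $\bbG^*$ satisfies our assumptions too. The point where an edge $e$ meets its dual $e^*$ is called the \emph{midpoint} of both, and $e^*$ is open exactly when $e$ is closed. A star on an event refers to the dual configuration, and dual paths and circuits are always understood to be open in it. We identify a region of the plane with the set of edges whose midpoint it contains.

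The lines $\{x=a\}$ and $\{y=a\}$ with $a\in\frac12\bbZ$ are axes of symmetry, which we call \emph{mirrors}. All our rectangles have their sides on mirrors. This has three convenient consequences.
\begin{itemize}
\item By planarity, an edge whose interior meets a mirror is its own reflection. It thus lies in the mirror or crosses it only at its midpoint. Hence every edge stays within $\ell^\infty$-distance $\frac12$ of its midpoint, and $\calH_R$ and $\calV_R$ depend only on the edges of $R$.
\item Folding the plane onto $R$ by reflections maps $\bbG$ continuously onto $\bbG\cap R$. This set is therefore connected and touches the four sides of $R$.
\item Planar duality takes the exact form $\calH_R^c=\calV_R^*$ and $\calV_R^c=\calH_R^*$.
\end{itemize}

\subsection{Classical properties of the model}

Let $F$ be a finite set of edges and $\eta$ a configuration on $\bbG$. We write $\bP_F^\eta$ for the law of the configuration that equals $\eta$ outside $F$ and follows the random-cluster measure on $F$, two vertices being wired when $\eta$ connects them outside $F$. Each edge thus has one of three statuses, which we order as
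\[
\text{frozen closed}\ <\ \text{random}\ <\ \text{frozen open}.
\]
The following facts are standard; see \cite[Chapters 3, 4 and 6]{Gri06}.
\begin{description}
\item[(SMP)] Under $\bP^\eta_F$, given the configuration $\omega$ outside $F'\subset F$, the law is $\bP^\omega_{F'}$.
\item[(FKG)] Increasing events are positively correlated, and so are decreasing events.
\item[(MON)] Raising the status of edges, or wiring more vertices, increases the measure stochastically.
\item[(FE)] Opening or closing $m$ given random edges in all the configurations of an event produces an event whose probability is at least $e^{-O(m)}$ times as large. Changing the wiring of $m$ vertices changes probabilities by a factor at most $q^{2m}$. Merging two classes changes them by a factor at most $q$.
\end{description}
The same facts hold for the measures $\phi^\xi_G$. As $\Lambda\uparrow\bbR^2$, the measures $\bP^0_\Lambda$ increase to $\phi^0$ and the measures $\bP^1_\Lambda$ decrease to $\phi^1$. Both limits have the symmetries of $\bbG$. Inequalities for local events under $\phi^0$ are always obtained by working under $\bP^0_\Lambda$ and passing to the limit.

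If $\eta$ is constant outside a bounded set, the dual of $\bP^\eta_F$ is the corresponding measure on $\bbG^*$ with the same $q$, a dual parameter $p^*$, and exterior configuration $\eta^*$. All our statements may therefore be applied to the dual model, for which the roles of $\tau$ and $\tau^*$ are exchanged.

Finally, for large $n$ and every $\xi$, (MON) gives
\begin{equation}\label{eq:sandwich}
\bP^0_{\Lambda_{3n/2}}[\calH_{\Lambda_n}]\le\phi^\xi_{\Lambda_{2n}}[\calH_{\Lambda_n}]\le\bP^1_{\Lambda_{3n/2}}[\calH_{\Lambda_n}],
\end{equation}
since $\xi$ has no influence once the edges outside $\Lambda_{3n/2}$ are all closed or all open.

\subsection{Erasing clusters}

We will use the usual exploration argument in the following form. For a set of edges $Z$, let $\omega^Z$ be obtained from $\omega$ by closing every open cluster that contains an edge of $Z$.

\begin{lemma}\label{lem:erase}
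Under $\bP^\eta_F$, the law of $\omega^Z$ is dominated by the measure obtained from $\bP^\eta_F$ by giving the status ``frozen closed'' to the edges of $Z$.
\end{lemma}

\begin{proof}
Condition on the set $K$ of erased edges. Let $\overline K$ consist of $Z$ and of the edges sharing a vertex with $K$. The conditioning says exactly that $K$ is open and $\overline K\setminus K$ is closed. Closing $K$ does not change the boundary condition seen by $F\setminus\overline K$. The conditional law of $\omega^Z$ is thus obtained by freezing $\overline K\supset Z$ closed, and (MON) concludes.
\end{proof}

In particular, taking for $Z$ the complement of a rectangle $R\subset F$, we get for every rectangle $R'\subset R$ that
\begin{equation}\label{eq:erase}
\bP_F^\eta[R'\text{ is crossed horizontally by a cluster with all its edges in }R]\le\bP^0_R[\calH_{R'}].
\end{equation}

\section{Russo--Seymour--Welsh theory}\label{sec:rsw}

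Fix an integer $k\ge1$ and consider the strip $\bbR\times[0,20k]$. We identify its bottom with $\bbR$, and call \emph{segments} the intervals $[jk,(j+1)k]$ with $j\in\bbZ$. An \emph{arm} is a simple curve in $\bbG$ that goes from the bottom to the top and otherwise stays in the interior of the strip. Define
\begin{align*}
\calA_w(I)&:=\{\text{an open arm of horizontal extent at most $w$ starts in $I$}\},\\
\calB([s,t])&:=\{\text{an open curve in the strip joins $(-\infty,s]$ to $[t,\infty)$}\}.
\end{align*}
Curves with interlaced endpoints must meet. Hence, for $s<t<u$,
\begin{equation}\label{eq:chain}
\calB([s,t])\cap\calB([t,u])\subset\calB([s,u])\subset\calH_{[s,u]\times[0,20k]}.
\end{equation}
Long crossings can thus be built from bridges over segments, and the next proposition builds bridges from arms. It requires no invariance of the measure, so that it applies to strips and to boxes alike.

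\begin{proposition}\label{prop:rsw}
Let $w\ge1$ and $\bP=\bP^\eta_F$, where $F$ contains $Q:=[-w-10k,w+10k]\times[0,20k]$. If $\bP[\calA_w(I)]\ge a$ for every segment $I\subset[-10k,10k]$, then one of these segments satisfies
\[
\bP[\calB(I)]\ge\frac{a^9}{32q}.
\]
\end{proposition}

A \emph{corridor} is a pair $(\alpha,\beta)$ of disjoint arms in $Q$ that start in $(-10k,10k)$, with $\alpha$ on the left of $\beta$. We write $\Omega$ for the open region of the strip between them. The corridor is \emph{good} if
\[
\alpha\cup\beta\subset\{|x|<10k\},\qquad\text{or $\alpha$ meets $\{x=10k\}$,}\qquad\text{or $\beta$ meets $\{x=-10k\}$.}
\]
\emph{Among three corridors with disjoint closures, one is good.} Indeed, if the middle one is not, it meets one of the two lines, say $\{x=10k\}$. The left arm of the rightmost corridor must then meet this line too.

Good corridors are useful because they cross a reflected copy of themselves.

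\begin{lemma}\label{lem:sym}
For every good corridor, there are a reflection $\sigma$ preserving $\bbG$ and an open set $S=\sigma S\subset\Omega$ such that
\begin{enumerate}
\item[(i)] $\partial S\subset\alpha\cup\beta\cup\sigma\alpha\cup\sigma\beta$;
\item[(ii)] every arm $\gamma$ strictly between $\alpha$ and $\beta$ has a piece that joins $\sigma\alpha$ to $\sigma\beta$ and lies in $S$ except for its endpoints.
\end{enumerate}
\end{lemma}

We first deduce the proposition. The point is that in $S$, a crossing that avoids $\alpha$ and $\beta$ is at most $q$ times as likely as a crossing that connects them.

\begin{proof}[Proof of Proposition~\ref{prop:rsw} (using Lemma~\ref{lem:sym})]
Set $I_j:=[(2j-10)k,(2j-9)k]$ for $1\le j\le9$. Let $\calB$ be the event that two of these segments are joined by an open curve in the strip, and let $\calE:=\bigcap_j\calA_w(I_j)\setminus\calB$. For $i=1,2,3$, let $\Gamma_i$ be the pair formed by the leftmost open arm in $Q$ from $I_{3i-2}$ and the rightmost open arm in $Q$ from $I_{3i}$, when they exist. We claim that for every good corridor,
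\begin{equation}\label{eq:compare}
\bP[\calE,\ \Gamma_i=(\alpha,\beta)]\le q\,\bP[\calB,\ \Gamma_i=(\alpha,\beta)].
\end{equation}
On $\calE$, the $\Gamma_i$ are corridors with disjoint closures, so one of them is good. Summing \eqref{eq:compare} thus gives $\bP[\calE]\le3q\,\bP[\calB]$, and by (FKG),
\[
a^9\le\bP[\calE]+\bP[\calB]\le4q\,\bP[\calB].
\]
The proposition follows, since $\calB$ implies $\calB(I)$ for one of the eight segments $I$ separating the $I_j$.

We turn to \eqref{eq:compare}. Take $\sigma$ and $S$ from Lemma~\ref{lem:sym}, and let $G=\sigma G$ be the graph formed by the edges that meet $S$. The edges used by $\alpha$ and $\beta$ do not enter $\Omega$. By (i) and symmetry, the edges of $G$ therefore have their whole interior in $S$. In particular, they lie in $Q$, and the event $\{\Gamma_i=(\alpha,\beta)\}$ does not depend on them.

Condition on a configuration outside $G$ for which this event occurs. The law on $G$ is some $\phi^\xi_G$. In $\xi$, the vertices on $\alpha$ are wired together, and so are those on $\beta$. By (i), vertices lying on none of the four curves are wired to no other vertex. Set
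\[
\theta:=\phi_G^{\alpha\cup\beta}[\alpha\leftrightarrow\beta]=\phi_G^{\sigma\alpha\cup\sigma\beta}[\sigma\alpha\leftrightarrow\sigma\beta],
\]
where the superscript is the only wired class and the arrows denote connections by open edges of $G$. By (MON) and (FE), we have $\phi_G^\xi[\alpha\leftrightarrow\beta]\ge\theta/q$. The conditional probability of $\calB$ is thus at least $\theta/q$.

On the other hand, apply (ii) to an open arm from $I_{3i-1}$. It shows that $\calE$ implies the event $\calN$ that some open cluster of $G$ meets $\sigma\alpha$ and $\sigma\beta$ but not $\alpha\cup\beta$. Reveal the clusters of $\alpha\cup\beta$ in $G$. The graph induced by the remaining vertices carries a random-cluster measure in which only vertices on $\sigma\alpha\cup\sigma\beta$ can be wired. By (MON), it is dominated by $\phi_G^{\sigma\alpha\cup\sigma\beta}$. Hence $\phi^\xi_G[\calN]\le\theta$, which proves \eqref{eq:compare}.
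\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sym}]
Suppose first that $\alpha\cup\beta\subset\{|x|<10k\}$. Let $\sigma$ be the reflection in a diagonal of the square $[-10k,10k]\times[0,20k]$, and set $S:=\Omega\cap\sigma\Omega$. The closure of $\Omega$ avoids the vertical sides of the square and the closure of $\sigma\Omega$ avoids the horizontal ones, which gives (i). The arm $\gamma$ crosses the square vertically, so it meets the horizontal crossings $\sigma\alpha$ and $\sigma\beta$. A minimal piece of $\gamma$ joining them satisfies (ii).

The other two cases are symmetric, so suppose that $\alpha$ meets $\{x=10k\}$. Let $\sigma$ be the reflection in this line, and let $\alpha'$ be $\alpha$ stopped at its first visit to the line. The arch $\alpha'\cup\sigma\alpha'$ and the bottom of the strip enclose an open set $U=\sigma U$. Set $S:=\Omega\cap\sigma\Omega\cap U$.

The bases of $\Omega$ and $\sigma\Omega$ lie strictly on opposite sides of the line, so $\overline S$ avoids the bottom of the strip. Moreover, $\overline U$ can meet the top only at a point of $\alpha$. This gives (i). The arm $\gamma$ starts on the base of $U$ and avoids $\alpha$, so it leaves $U$ through $\sigma\alpha'$. It starts on the left of $\sigma\beta$, whereas $\sigma\alpha$ is on the right of $\sigma\beta$. Thus $\gamma$, stopped when it leaves $U$, meets both curves, and a minimal piece joining them satisfies (ii).
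\end{proof}

\section{Proof of the decoupling inequality}\label{sec:dec}

Fix $h\ge1$ and write $\phi=\phi^0$. Consider the slabs $X:=[0,L]\times[-h,0]$ and $Y_d:=[0,L]\times[d,d+h]$, and set
\[
\rho_L(d):=\frac{\phi[X\op,\ Y_d\cl]}{\phi[X\op]\,\phi[Y_d\cl]},\qquad
g(d):=\limsup_{L\to\infty}-\tfrac1L\log\rho_L(d).
\]
Note that $0\le g(d)<\infty$ by (FKG) and (FE). The first lemma below says that distant slabs hardly interact. The second bounds the cost of bringing them closer.

\begin{lemma}\label{lem:far}
We have $g(d)\to0$ as $d\to\infty$.
\end{lemma}

\begin{lemma}\label{lem:step}
There is $C_1=C_1(q)$ such that $g(d)\le g(3n)+C_1/n$ whenever $n\in20\bbN$ and $2n<d\le3n$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:dec} (using Lemmas~\ref{lem:far} and~\ref{lem:step})]
For $d\ge200$, choose $n\in20\bbN$ in $[2d/5,d/2)$. Lemma~\ref{lem:step} gives $g(d)\le g(d')+5C_1/(2d)$ with $d':=3n\ge6d/5$. Iterating and using Lemma~\ref{lem:far}, we obtain $g(d)\le15C_1/d$. Thus $\rho_L(d)\ge e^{-16C_1L/d}$ for large $L$.

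If $\calE$ is increasing, two applications of (SMP) and (MON) give
\[
\frac{\phi[\calE\mid\calF]}{\phi[\calE]}
\ge\frac{\phi[\calE\mid Y_d\cl]}{\phi[\calE]}
=\frac{\phi[Y_d\cl\mid\calE]}{\phi[Y_d\cl]}
\ge\frac{\phi[Y_d\cl\mid X\op]}{\phi[Y_d\cl]}=\rho_L(d).
\]
If $\calE$ is decreasing, exchange ``open'' and ``closed''. The last ratio is again $\rho_L(d)$, by reflection in $\{y=d/2\}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:far}]
Let $\mathcal O_L$ be the event that $[0,L]\times[-h,0]$ is open. By (FKG), the sequence $\phi[\mathcal O_L]$ is supermultiplicative, so $\frac1L\log\phi[\mathcal O_L]$ has a finite limit $s$. Fix $\ell$ and cover $X$ by translates of $[0,\ell]\times[-h,0]$. For large $d$, (FKG) and (MON) give
\[
\phi[\mathcal O_L\mid Y_d\cl]\ge\bP^0_{\Lambda_{d-1}}[\mathcal O_\ell]^{\lceil L/\ell\rceil},
\qquad\text{whence}\qquad
g(d)\le s-\tfrac1\ell\log\bP^0_{\Lambda_{d-1}}[\mathcal O_\ell].
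\]
Let $d$ and then $\ell$ tend to infinity.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:step}]
In this proof, $O(1)$ may depend on everything except $L$. Set $R:=[0,L]\times[n,2n]$ and $\nu:=\phi[\,\cdot\mid X\op,\ Y_{3n}\cl]$.

\medskip\noindent\emph{Step 1: finding a crossing.} We show that, with $C_1:=20\log(2^{14}q)$,
\begin{equation}\label{eq:either}
\max\{\nu[\calH_R],\nu[\calH_R^*]\}\ge e^{-C_1L/n-O(1)}.
\end{equation}
Let $\mu_W$ be the measure in which $[-W,W]\times(0,3n)$ is random, $[-W,W]\times[-h,0]$ is frozen open, and all other edges are frozen closed. By (MON), these measures increase as $W\to\infty$ to a measure $\mu$, which satisfies (FKG) and is invariant under horizontal translations.

Use the notation of Section~\ref{sec:rsw} in the strip $\bbR\times[n,2n]$, with $k=n/20$. If $\mu[\calA_L(I)]>\frac12$ for the segments $I$, then Proposition~\ref{prop:rsw} applies to $\mu_W$ with $a=\frac12$ for large $W$. It gives $\mu[\calB(I)]\ge2^{-14}/q$ for one segment, hence for all of them. By (FKG) and \eqref{eq:chain},
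\[
\mu[\calH_R]\ge(2^{-14}/q)^{\lceil L/k\rceil}.
\]
If instead $\mu[\calA_L(I)]\le\frac12$, then (FKG) applied to the complements of these events gives
\[
\mu[\calH_R^*]=\mu[\calV_R^c]\ge2^{-\lceil L/k\rceil}.
\]

It remains to replace $\mu$ by $\nu$. On $D:=[0,L]\times(0,3n)$, both are limits of averages of measures $\bP^\eta_D$ with $\eta$ open on $X$ and closed on $Y_{3n}$. Consider a vertex of $D$ with abscissa in $[1,L-1]$. For every such $\eta$, it is wired to the connected graph $X$ if it belongs to $X$, and to nothing otherwise. The boundary conditions therefore differ on $O(1)$ vertices only, and \eqref{eq:either} follows from (FE).

\medskip\noindent\emph{Step 2: moving a slab.} Suppose that the maximum in \eqref{eq:either} is attained by $\calH^*_R$. Close the edges of $[0,1]\times[n,3n+h]$ and $[L-1,L]\times[n,3n+h]$, at a cost $e^{-O(1)}$. These two columns, the closed slab $Y_{3n}$ and the dual crossing of $R$ produce a dual circuit in $\{y\ge n\}$ that surrounds $(1,L-1)\times(2n,3n)$. All the open edges of $Y_d$ are inside this circuit, and $X$ is outside. Hence $X$ is still open in $\omega^{Y_d}$. Lemma~\ref{lem:erase}, applied to the measure conditioned on $Y_{3n}$ being closed, and then (MON), give
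\begin{align*}
e^{-C_1L/n-O(1)}\,\phi[X\op\mid Y_{3n}\cl]&\le\phi[X\op\mid Y_d\cup Y_{3n}\cl]\\
&\le\phi[X\op\mid Y_d\cl].
\end{align*}
If the maximum is attained by $\calH_R$, run the same argument upside down for the dual configuration. With $X':=X+(0,3n-d)$, it gives
\[
e^{-C_1L/n-O(1)}\,\phi[Y_{3n}\cl\mid X\op]\le\phi[Y_{3n}\cl\mid X'\op].
\]
The pair $(X',Y_{3n})$ is a translate of $(X,Y_d)$. Both inequalities therefore say that
\[
e^{-C_1L/n-O(1)}\rho_L(3n)\le\rho_L(d),
\]
and the lemma follows by letting $L$ tend to infinity.
\end{proof}

\section{Crossing probabilities when $\tau=0$}\label{sec:tau}

Throughout this section we assume that $\tau=0$. Our aim is the following estimate.

\begin{proposition}\label{prop:long}
There is $C_2$ such that for every $n\in100\bbN$ and all large enough $L$,
\[
\phi^0[\calH_{[0,L]\times[-2n,2n]}]\ge e^{-C_2L/n}.
\]
\end{proposition}

Let $\calC_n$ be the event that an open circuit in $A_n:=\Lambda_{3n/2}\setminus\Lambda_n$ surrounds $\Lambda_n$, and let $\calC_n(x)$ be its translate by $x$. We will pay a subexponential price for one large circuit. Inside it the boundary conditions are wired, and each smaller circuit costs only a constant.

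\begin{lemma}\label{lem:free}
We have $\bP^0_{A_N}[\calC_N]=e^{-o(N)}$.
\end{lemma}

\begin{lemma}\label{lem:wired}
There is $c_0>0$ such that $\bP^1_{\Lambda_{6n}}[\calC_n]\ge c_0$ for every $n\in100\bbN$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:long} (using Lemmas~\ref{lem:free} and~\ref{lem:wired})]
For $m\in100\bbN$, call \emph{children} of $\calC_{3m}(y)$ the three events $\calC_m(x)$ with $x\in\{y,y\pm(m,0)\}$. For each child and each increasing local event $\calE\subset\calC_{3m}(y)$, we have
\begin{equation}\label{eq:child}
\phi^0[\calE\cap\calC_m(x)]\ge c_0\,\phi^0[\calE].
\end{equation}
To see this, condition on the outermost circuit realizing $\calC_{3m}(y)$ and on the edges outside it. The circuit surrounds $x+\Lambda_{3m/2}$ and lies in $x+\Lambda_{6m}$, and the measure inside it is wired. By (MON) and Lemma~\ref{lem:wired}, this measure gives probability at least $c_0$ to $\calC_m(x)$. Applying (FKG) to it and averaging proves \eqref{eq:child}.

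Choose $N=3^jn$ with $L\le N<3L$. Starting from $\calC_N$, add its descendants down to scale $n$ one at a time, parents first. There are at most $2N/n$ of them. By \eqref{eq:child} and Lemma~\ref{lem:free}, they all occur with $\phi^0$-probability at least $c_0^{2N/n}e^{-o(N)}$. Consecutive circuits at scale $n$ intersect, because they surround a common point and neither can surround the other. Their union thus crosses $[-N/2,N/2]\times[-2n,2n]$ horizontally.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:free}]
Fix $n$. A minimal horizontal crossing of $\Lambda_n$ starts and ends at vertices or midpoints, and each side contains $O(n)$ of these. So there are points $u$ on the left side and $v$ on the right side, and an integer $M$, such that
\[
\theta:=\bP^0_{\Lambda_M}[u\leftrightarrow v\text{ in }\Lambda_n]\ge c\,n^{-2}\phi^0[\calH_{\Lambda_n}],
\]
where $c>0$ depends only on $\bbG$. Reflect this event repeatedly in the sides of the square. The resulting connections join up to cross a row of squares.

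Let $N'$ be the largest multiple of $2n$ below $5N/4$. The squares $x+\Lambda_n$ with $x\in2n\bbZ^2\cap\partial\Lambda_{N'}$ form two rows and two columns. For large $N$, each of these has at most $2N/n$ squares, and all the boxes $x+\Lambda_M$ lie in $A_N$. Then (FKG) and (MON) give $\bP^0_{A_N}[\calC_N]\ge\theta^{8N/n}$, so that
\[
\liminf_{N\to\infty}\tfrac1N\log\bP^0_{A_N}[\calC_N]\ge\tfrac8n\log\big(c\,n^{-2}\phi^0[\calH_{\Lambda_n}]\big).
\]
Since $\tau=0$, the right-hand side tends to $0$ along a subsequence.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:wired}]
Set $k:=n/100$, $r:=20k$ and $a:=\bP^1_{\Lambda_{9n}}[\calA_{80k}([0,k])]$. We first bound $a$ from below by coarse graining.

Call $x\in r\bbZ^2$ \emph{occupied} if an open curve joins $x+\Lambda_r$ to the boundary of $x+\Lambda_{2r}$. Such a curve crosses one of four $80k\times20k$ rectangles in the short direction, so one of $320$ symmetric images of $\calA_{80k}([0,k])$ occurs. By (MON), whatever the configuration outside $x+\Lambda_{10n}$, the site $x$ is occupied with conditional probability at most $320a$.

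For large $N$, a horizontal crossing of $\Lambda_N$ yields a self-avoiding nearest-neighbor path of $\ell:=\lfloor N/r\rfloor$ occupied sites of $r\bbZ^2$, starting within distance $r$ of the left side. There are at most $O(N)4^\ell$ such paths. Each contains at least $\kappa\ell$ sites whose boxes $x+\Lambda_{10n}$ are disjoint, where $\kappa:=201^{-2}$. If $320a\le1$, we get
\[
\phi^0[\calH_{\Lambda_N}]\le O(N)\,4^\ell(320a)^{\kappa\ell}.
\]
Since $\tau=0$, we must have $a\ge a_0:=4^{-1/\kappa}/320$.

By (MON), Proposition~\ref{prop:rsw} applies to $\bP^1_{\Lambda_{8n}}$ with $w=80k$ and the lower bound $a_0$. It provides a segment $I\subset[-10k,10k]$ with $\bP^1_{\Lambda_{8n}}[\calB(I)]\ge b:=a_0^9/(32q)$. By (MON) again, every translate of $\calB(I)$ by an integer vector of $\Lambda_{2n}$ has $\bP^1_{\Lambda_{6n}}$-probability at least $b$. By \eqref{eq:chain}, $260$ such translates give a horizontal crossing of $[-130k,130k]\times[110k,130k]$. This crossing and its three rotations imply $\calC_n$, and (FKG) gives the claim with $c_0=b^{1040}$.
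\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

For each $n$, the finitely many numbers $\phi^\xi_{\Lambda_{2n}}[\calH_{\Lambda_n}]$ lie strictly between $0$ and $1$. Since we may decrease $c$, it suffices to establish the bounds for large $n$.

\subsection{One of the rates is positive}

If $\tau>0$ and $\tau^*>0$, then \textbf{(DiscontCrit)} holds, because $\phi^0$ dominates $\phi^0_{\Lambda_{2n}}$ and $\phi^1_{\Lambda_{2n}}$ dominates $\phi^1$.

Suppose that $\tau>0$ and $\tau^*=0$. Under $\bP^1_{\Lambda_{3n/2}}$, whatever the configuration in $\Lambda_n$, the event $\calC_n^*$ has conditional probability at least $\bP^1_{A_n}[\calC_n^*]$. This is $e^{-o(n)}$ by Lemma~\ref{lem:free} for the dual model. Therefore,
\[
e^{-o(n)}\,\bP^1_{\Lambda_{3n/2}}[\calH_{\Lambda_n}]
\le\bP^1_{\Lambda_{3n/2}}[\calH_{\Lambda_n}\cap\calC_n^*]
\overset{\eqref{eq:erase}}{\le}\bP^0_{\Lambda_{3n/2}}[\calH_{\Lambda_n}]
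\le\phi^0[\calH_{\Lambda_n}].
\]
The right-hand side decays exponentially, and \eqref{eq:sandwich} gives \textbf{(SubCrit)}.

If $\tau=0$ and $\tau^*>0$, the same inequality for the dual model shows that $\bP^0_{\Lambda_{3n/2}}[\calH^c_{\Lambda_n}]$ decays exponentially, and \eqref{eq:sandwich} gives \textbf{(SupCrit)}.

\subsection{Both rates vanish}

Assume that $\tau=\tau^*=0$, a condition that the dual model then satisfies too. We first use Theorem~\ref{thm:dec} to cross rectangles whose top and bottom are free.

\begin{lemma}\label{lem:mixed}
There is $C_3$ with the following property. For every rectangle $R$ with integer corners, width $w$ and height $m\ge2800$, there is a configuration $\eta$ with finitely many open edges, all in the horizontal strip spanned by $R$, such that
\[
\bP_R^\eta[\calH_R]\ge e^{-C_3w/m}.
\]
\end{lemma}

\begin{proof}
Let $n$ be the largest multiple of $100$ with $14n\le m$, so that $n\ge200$ and $n\ge m/21$. Set $R_0:=[0,L]\times[-2n,2n]$ and $R_\pm:=R_0\pm(0,5n)$, with $L$ large. Proposition~\ref{prop:long} and its dual give
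\[
\phi^0[\calH_{R_0}]\ge e^{-C_2L/n}\qquad\text{and}\qquad\phi^0[\calH^*_{R_\pm}]\ge\phi^1[\calH^*_{R_\pm}]\ge e^{-C_2L/n}.
\]
Two applications of Theorem~\ref{thm:dec}, with $d=n$ and $h=9n$, yield
\[
\phi^0[\calH^*_{R_-}\cap\calH_{R_0}\cap\calH^*_{R_+}]\ge e^{-(2C+3C_2)L/n}.
\]
Close the edges of $[0,1]\times[-7n,7n]$ and $[L-1,L]\times[-7n,7n]$, at a cost independent of $L$. An open crossing of $[2,L-2]\times[-2n,2n]$ remains, and it is surrounded by a dual circuit in $[0,L]\times[-7n,7n]$. By \eqref{eq:erase}, a translation and (MON), there is $C'$ independent of $m$ such that for large $L$,
\[
\bP^0_{[0,L]\times[0,m]}[\calH_{[2,L-2]\times[0,m]}]\ge e^{-C'L/m}.
\]
For large $L$, the rectangle $[2,L-2]\times[0,m]$ contains at least $L/(3w)$ disjoint integer translates of $R$, and the event above implies that they are all crossed. Reveal them one after the other. By (SMP), each is crossed with conditional probability at most $\max_\eta\bP^\eta_R[\calH_R]$, where $\eta$ is as in the statement. This maximum is therefore at least $e^{-3C'w/m}$.
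\end{proof}

It remains to free the left and right sides, which we do with the dual of the same lemma. Let $n$ be large, set $m:=\lfloor n/4\rfloor$, and consider
\[
R:=[-n-2m,n+2m]\times[-n,n],\qquad K_+:=[n+m,n+2m]\times[-2n,2n],\qquad K_-:=-K_+.
\]
Set $c_1:=e^{-20C_3}$. Lemma~\ref{lem:mixed} provides $\eta$, closed outside $\bbR\times[-n,n]$, such that
\[
\bP^\eta_R[\calH_{\Lambda_n}]\ge\bP^\eta_R[\calH_R]\ge c_1.
\]
The same lemma, applied to the dual model and rotated, provides $\eta_\pm$, open outside the vertical strip spanned by $K_\pm$, such that $\bP^{\eta_\pm}_{K_\pm}[\calV^*_{K_\pm}]\ge c_1$.

Under $\bP^\eta_R$, every edge of this vertical strip is either a random edge of $K_\pm$ or frozen closed. By (SMP) and (MON), the conditional law given the edges outside $K_\pm$ is thus dominated by $\bP^{\eta_\pm}_{K_\pm}$. Since $\Lambda_n$, $K_-$ and $K_+$ are disjoint, we get
\[
\bP^\eta_R[\calH_{\Lambda_n}\cap\calV^*_{K_-}\cap\calV^*_{K_+}]\ge c_1^3.
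\]
On this event, the two dual crossings and the closed edges above and below $\bbR\times[-n,n]$ produce a dual circuit around $\Lambda_n$ in $[-n-2m,n+2m]\times[-2n,2n]$. Every open edge inside this circuit belongs to $R$. Since $R\subset\Lambda_{3n/2}$, \eqref{eq:erase} and (MON) give
\[
\bP^0_{\Lambda_{3n/2}}[\calH_{\Lambda_n}]\ge\bP^0_R[\calH_{\Lambda_n}]\ge c_1^3.
\]
The corresponding bound for the dual model says that $\bP^1_{\Lambda_{3n/2}}[\calH_{\Lambda_n}]$ is bounded away from $1$. By \eqref{eq:sandwich}, \textbf{(ContCrit)} holds, and Theorem~\ref{thm:main} is proved.\qed

\end{document}
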